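\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hF}{\hat{F}}
\newcommand{\hu}{\hat{u}}
\newcommand{\hR}{\hat{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\hh}{\hat{\mathfrak{h}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

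\title[Controllability of rolling manifolds]{Common factors, holonomy and the controllability of rolling manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the complete controllability of the rolling of two arbitrary complete Riemannian manifolds of the same dimension. There are exactly two obstructions: a common quotient of the two frame bundles, and the holonomy groups obtained by rolling both manifolds against one space form. This extends a result of Chitour, Godoy Molina and Kokkonen, in which one of the manifolds is the hyperbolic space. As consequences, we show that their criterion remains valid when the hyperbolic space is replaced by any warped product of their list, we solve the problem for rolling against any symmetric space, and we prove that a generic simply connected manifold rolls controllably against every simply connected manifold not isometric to it.
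\end{abstract}

\maketitle

\section{Introduction}

Cartan's development \cite{cartan} rolls a Riemannian manifold on the Euclidean space along a curve, and the displacements produced by loops form the affine holonomy group. The Euclidean space can be replaced by any manifold of the same dimension. Given oriented Riemannian $n$-manifolds $(M,g)$ and $(\hM,\hat g)$, let $Q$ be the manifold of triples $(x,\hat x;A)$, where $A:T|_xM\to T|_{\hat x}\hM$ is an orientation preserving isometry. A curve in $Q$ is a \emph{rolling curve} if $A$ sends the velocity of $x$ to that of $\hat x$, and parallel fields along $x$ to parallel fields along $\hat x$. The points that can be joined to a given one by rolling curves form its \emph{orbit}, and the rolling problem is \emph{completely controllable} if $Q$ is a single orbit. We assume throughout that both manifolds are complete. Controllability is unchanged by passing to coverings \cite{CK1}, so we also take them simply connected.

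For surfaces, controllability holds if and only if the two surfaces are not isometric \cite{AS,BH}. In dimension three, Chitour and Kokkonen \cite{CK1} classified the local structure of the non-open orbits. They come from isometric manifolds, from certain pairs of warped products and from certain pairs of contact manifolds. In higher dimensions there are sufficient conditions in terms of curvature \cite{CK1,grong}. To our knowledge, a characterization was available only when $\hM$ has constant curvature $c$.

In that case the orbits are governed by a holonomy group $\mc H^c(M)$ contained in the group $G_c$ of orientation preserving isometries of $\hM$, and controllability means that $\mc H^c(M)=G_c$, see \cite{CK2}. The cases $c=0$ and $c>0$ are treated in \cite{CK2,CGKM}. For $c=-1$, Chitour, Godoy Molina and Kokkonen \cite{CGK} proved that $\mc H^{-1}(M)$ is reducible, or equivalently different from $G_{-1}$, exactly when $M$ is a warped product of one of the forms
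\begin{description}
\item[{\rm (WP1)}] $(\R\times M_1,\ \mathrm{d}s^2+e^{-2s}g_1)$,
\item[{\rm (WP2)}] $(\HH^k\times M_1,\ g_{\HH^k}+\cosh^2(d)\,g_1)$, with $1\le k\le n$,
\end{description}
where $d$ is the distance to a point of $\HH^k$. Closely related results on Lorentzian cones are in \cite{ACGL}.

In this paper we remove the assumption on $\hM$. Our main result, Theorem~\ref{th:main}, states that the rolling problem is completely controllable if and only if
\begin{itemize}
\item[(a)] $M$ and $\hM$ have no common factor, and
\item[(b)] $\mc H^c(M)\cdot\mc H^c(\hM)=G_c$ for every $c\in\R$.
\end{itemize}
A common factor is a common quotient of the two frame bundles, compatible with their canonical vector fields. On open dense sets it amounts to a pair of submersions onto one base, together with a pair of $K$-structures whose intrinsic torsions are the same function on that base. The metrics are only assumed smooth, and the theorem accounts for each non-open orbit individually.

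The criterion becomes explicit in many situations. If $\mc H^c(\hM)\neq G_c$ for one value of $c$, then condition (b) for this value alone decides controllability; the only case we leave out of this statement is that of hyperk\"ahler four-manifolds. It follows that the criterion of \cite{CGK} holds with $\HH^n$ replaced by any manifold of type (WP1) or (WP2). It also follows that $M$ rolls controllably against a symmetric space $\hM$ of non-constant curvature if and only if $\Hol(M)\cdot\Hol(\hM)=\SO(n)$. At the other extreme, if the curvature operator of $\hM$ has simple spectrum at a single point, then the answer is the same as for surfaces.

The proof has two halves. The first shows that a non-open orbit which does not come from a common factor comes from a finite dimensional Lie algebra. It is a smooth counterpart of arguments from model theory, namely the jet space method of Pillay and Ziegler \cite{PZ} and the chain arguments of Moosa and Pillay \cite{MP} and Chatzidakis \cite{chatz}, although we use none of their results. The second half uses the symmetries of the curvature tensor to show that this Lie algebra can be taken to be that of some $G_c$.

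Section~\ref{sec:not} sets up the problem on frame bundles. Section~\ref{sec:factors} introduces common factors and explains how to detect them. Section~\ref{sec:main} contains the main results and their proofs.

\section{Notations and previous results}\label{sec:not}

From now on, $M$ and $\hM$ are smooth, complete, simply connected and oriented, of dimension $n\ge3$. Objects attached to $\hM$ carry a hat.

\subsection{The rolling problem}

Put $\mf k=\mf{so}(n)\cong\Lambda^2\R^n$, with its standard inner product, and $\mf e=\mf k\oplus\R^n$. Let $F$ be the bundle of oriented orthonormal frames of $M$. We regard $a\in\mf k$ as a fundamental vector field on $F$, and $X\in\R^n$ as a standard horizontal field of the Levi-Civita connection. These fields are complete, and they identify each tangent space of $F$ with $\mf e$. The brackets of elements of $\mf k$ are those of $\mf{so}(n)$, and $[a,X]=aX$. Define vector fields $\phi(\omega)$, linear in $\omega\in\mf k$, by $\phi(X\wedge X')=-[X,X']$. Then
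\begin{equation}\label{eq:str}
[a,\phi(\omega)]=\phi([a,\omega]),\qquad \phi(\omega)|_u=R_u\omega\in\mf k ,
\end{equation}
where $R_u:\mf k\to\mf k$ is the curvature operator read in the frame $u$, see \cite{KN}. It is symmetric, it satisfies the first Bianchi identity, and it equals $c\,\mathrm{id}$ in constant curvature $c$. We write $\psi_c(\omega)=\phi(\omega)-c\,\omega$.

Under the map $F\times\hF\to Q$, $(u,\hu)\mapsto\hu\circ u^{-1}$, the preimages of the rolling orbits are the orbits of the vector fields $(v,v)$, $v\in\mf e$, cf.\ \cite{BH,grong}. We work with the latter. Since $F\times \hF$ is connected, controllability holds if and only if every orbit is open.

Identify $G_c$ with the frame bundle of the space form of curvature $c$, so that $\mf e$ becomes its Lie algebra $\mf g_c$ of left invariant fields. Let $Z$ be the disjoint union of $F$, $\hF$ and all the $G_c$, and regard each $v\in\mf e$ as a vector field on $Z$. Let $\mc G$ be the group generated by the flows of the elements of $\mf k\cup\R^n$. It is transitive on each component of $Z$. Let $\mc L$ be the Lie algebra of vector fields on $Z$ generated by all $g_*v$, with $g\in\mc G$ and $v\in\mf e$. For $z\in Z$ put
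\[
\mf a_z=\{\xi\in\mc L\mid \xi|_z=0\}.
\]
Then $\mc L=\mf e\oplus\mf a_z$ and $g_*\mf a_z=\mf a_{gz}$.

By the Orbit Theorem \cite{sussmann}, the $\mc G$-orbit of a pair $(z,z')$ is a connected immersed submanifold, with tangent space $\{(\xi|_z,\xi|_{z'})\mid\xi\in\mc L\}$. The vector $(\xi|_z,0)$ is tangent to it if and only if $\xi\in\mf a_z+\mf a_{z'}$. Hence the orbit is open if and only if $\mf a_z+\mf a_{z'}=\mc L$. For $q=(u,\hu)\in F\times\hF$ we write
\[
W(q)=\mf a_u+\mf a_{\hu}.
\]

Composing the flows of a basis of $\mf e$ taken in $\mf k\cup\R^n$ gives a family $g_t\in\mc G$ such that $t\mapsto g_tz$ is a local diffeomorphism near $t=0$, for each $z$. Consequently, a $\mc G$-invariant field of tangent subspaces on $F$ or $\hF$ is a smooth subbundle, and every orbit $\mc O\subset F\times\hF$ is a locally trivial bundle over $F$ and over $\hF$. \emph{The fibres of these bundles are connected.} Indeed, $\pi_1(F)$ is generated by a loop in an $\SO(n)$-orbit, and this loop lifts to a loop in $\mc O$. The same applies to $\hF$.

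\subsection{Space forms and holonomy}

The group $\mc G$ acts on $G_c$ by right translations. Restriction to $G_c$ is therefore a surjective homomorphism $\pi_c:\mc L\to\mf g_c$, and we denote its kernel by $\mc N_c$. The holonomy group $\mc H^c(M)$ of \cite{CK2}, based at $u\in F$, is the set of $\gamma\in G_c$ such that $(u,\gamma)$ lies in the orbit of $(u,1)$. It is a connected Lie subgroup, with Lie algebra
\[
\mf h^c_u=\pi_c(\mf a_u).
\]
As $u$ varies, $\mf h^c_u$ runs through a whole conjugacy class. The group $\mc H^0(M)$ is the affine holonomy group, and its linear part is the Riemannian holonomy group $\Hol(M)$. By \eqref{eq:str}, $\phi(\omega)-R_u\omega\in\mf a_u$. Applying $\pi_c$ and using the symmetry of $R_u$, we get
\begin{equation}\label{eq:Rc}
(R_u-c)\,\mf k\subset\mf k\cap\mf h^c_u,\qquad R_u=c\ \text{ on the orthogonal complement of }\mf k\cap\mf h^c_u .
\end{equation}
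The equality $\mc H^c(M)\cdot\mc H^c(\hM)=G_c$ holds if and only if all double cosets are open, that is, if and only if $\mf h^c_u+\hh^c_{\hu}=\mf g_c$ for all $u,\hu$. In particular it does not depend on the base frames.

\subsection{Finite dimensional quotients}

We call an ideal $I$ of $\mc L$ \emph{admissible} if it contains $\mf a_{z_1}\cap\dots\cap\mf a_{z_k}$ for some finite set of points of $Z$. Each $\mc N_c$ is admissible.

\begin{lemma}\label{le:adm}
Let $I$ be admissible and $\mf l=\mc L/I$. Then $I$ is $\mc G$-invariant, and $\mc G$ induces on $\mf l$ the whole group of inner automorphisms. The Lie algebra $\mf l$ is perfect and is generated by the image of $\mf e$. If $\psi_c(\mf k)\subset I$, then $\mc N_c\subset I$.
\end{lemma}

\begin{proof}
The projection $\pi:\mc L\to\mf l$ factors through evaluation at $z_1,\dots,z_k$. Let $\xi_t$ be the pull-back of $\xi\in\mc L$ by the flow of $v\in\mf k\cup\R^n$. Then $\pi\xi_t$ is smooth in $t$ with derivative $[\pi v,\pi\xi_t]$, so $\pi\xi_t=e^{t\,\ad\,\pi v}\pi\xi$. This shows that $I$ is invariant and that $\pi(\mf e)$ generates $\mf l$, and it gives the assertion on inner automorphisms. Since $\mf e=[\mf k,\mf e]$, the algebra $\mf l$ is perfect. If $\psi_c(\mf k)\subset I$, then $\pi|_{\mf e}$ is a homomorphism $\lambda:\mf g_c\to\mf l$. The formula for $\pi\xi_t$ shows that $\pi=\lambda\circ\pi_c$ on each $g_*v$, hence on $\mc L$.
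\end{proof}

We shall use two facts about compact Lie algebras. A proper subalgebra of a compact semisimple Lie algebra has codimension at least two. If $\mf s$ is compact and simple, the kernel of the bracket $\Lambda^2\mf s\to\mf s$, which is the orthogonal complement of $\ad\,\mf s$ in $\mf{so}(\mf s)$, is zero when $\dim\mf s=3$ and is otherwise a nontrivial irreducible real $\mf s$-module. The second fact is due to Wolf \cite{wolf}.

\section{Common factors}\label{sec:factors}

\subsection{Definitions}

\begin{definition}
A \emph{common factor} of $M$ and $\hM$ is a manifold $Y$ of positive dimension, with surjective submersions $p:F\to Y$ and $\hat p:\hF\to Y$, such that every $v\in\mf e$ projects under $p$ and $\hat p$ to one and the same vector field $v^Y$.
\end{definition}

The groups $\SO(n)$ and $\mc G$ then act on $Y$, and every $\xi\in\mc L$ projects to a field $\xi^Y$. We denote by $K_y\subset\SO(n)$ the isotropy group of $y\in Y$ and by $\mf k_y$ its Lie algebra. Recall that the points on principal $\SO(n)$-orbits form an open dense set $Y_0$, that their isotropy groups are all conjugate to one group $K$, and that $B=Y_0/\SO(n)$ is a manifold \cite{bredon}. This gives the Riemannian meaning of the definition.

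\begin{proposition}\label{pr:local}
A common factor induces submersions $f,\hat f$ from open dense subsets of $M,\hM$ onto $B$. Over each small open subset of $B$, both manifolds carry $K$-structures on which the solder form $\theta$ and the Levi-Civita form $\varpi$ satisfy the same equations
\[
\mathrm df=\beta_f(\theta),\qquad \pr_{\mathrm{Lie}(K)^\perp}\varpi=\tau_f(\theta),
\]
for smooth families of linear maps $\beta_b:\R^n\to T|_bB$ and $\tau_b:\R^n\to\mathrm{Lie}(K)^\perp$.
\end{proposition}

\begin{proof}
The maps $f,\hat f$ are induced by $p,\hat p$. Take a local section $s$ of $Y_0\to B$ whose values have isotropy group $K$. The preimages of its image under $p$ and $\hat p$ are $K$-structures. Define $\beta,\tau$ by $X^Y|_{s(b)}=s_*\beta_b(X)-\tau_b(X)^Y|_{s(b)}$. A vector $a+X$ is tangent to either $K$-structure if and only if $a-\tau_b(X)\in\mathrm{Lie}(K)$, and it projects to $\beta_b(X)$.
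\end{proof}

\begin{remark}
Isometric manifolds have the common factor $Y=F$. Two manifolds carrying $K$-structures with the same constant intrinsic torsion, where $\dim K<\dim\mf k$, have the common factor $K\backslash\SO(n)$; Sasakian structures are an example. Two warped products with the same base and the same warping function have a common factor too, where $p(u)$ is the composition of $u$ with the differential of the projection to the base.
\end{remark}

\begin{lemma}\label{le:iso}
Let $Y$ be a common factor.
\begin{itemize}
\item[(i)] If $p(u)=\hat p(\hu)=y$, then $\pr_{\mf k_y^\perp}R_u=\pr_{\mf k_y^\perp}\hR_{\hu}$, and this map is $K_y$-equivariant. It annihilates $\omega$ if and only if $\phi(\omega)^Y|_y=0$.
\item[(ii)] If $K$ contains a nontrivial normal subgroup of $\SO(n)$, then $X^Y=0$ and $\phi(\omega)^Y=0$ for all $X\in\R^n$, $\omega\in\mf k$.
\end{itemize}
\end{lemma}

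\begin{proof}
By \eqref{eq:str}, $\phi(\omega)^Y|_y=(R_u\omega)^Y|_y=(\hR_{\hu}\omega)^Y|_y$, and $\phi$ is equivariant. This gives (i). A normal subgroup as in (ii) acts trivially on $Y_0$, hence on $Y$, and it fixes no nonzero vector of $\R^n$. The equivariant map $X\mapsto X^Y$ must then vanish.
\end{proof}

\subsection{Detecting common factors}

An \emph{invariant} of an orbit $\mc O\subset F\times\hF$ is a smooth function $f$ on $F\sqcup\hF$ such that $f(u)=f(\hu)$ for all $(u,\hu)\in\mc O$.

\begin{lemma}\label{le:detect}
If $\mc O$ has a non-constant invariant, then there is a common factor such that $p(u)=\hat p(\hu)$ for all $(u,\hu)\in\mc O$.
\end{lemma}

\begin{proof}
The algebra $\mc A$ of invariants is stable under $\mc G$ and under differentiation along each $v\in\mf e$. Let $Y$ be the quotient of $F\sqcup\hF$ obtained by identifying the points that $\mc A$ does not separate. It is Hausdorff, $\mc G$ acts on it, and both $F$ and $\hF$ map onto it. The quotient map is open, as one sees by using the family $g_t$.

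Since $\mathrm df|_z(v)=(vf)(z)$, the subspace $\{\mathrm df|_z\mid f\in\mc A\}$ of $\mf e^*$ depends only on the image of $z$ in $Y$. By $\mc G$-invariance its dimension $d$ is constant, and $d\geq1$ by hypothesis. Choose $f_1,\dots,f_d\in\mc A$ with independent differentials at $z$. Near $z$, every element of $\mc A$ is a smooth function of these. The maps $(f_1,\dots,f_d)$ therefore form a smooth atlas of $Y$, for which the quotient map is a submersion. The fields $v$ descend to $Y$ because $v\mc A\subset\mc A$.
\end{proof}

\section{Presentation of the main results}\label{sec:main}

\begin{theorem}\label{th:main}
Let $M$ and $\hM$ be complete simply connected Riemannian $n$-manifolds. An orbit $\mc O\subset F\times\hF$ fails to be open if and only if at least one of the following holds:
\begin{description}
\item[{\rm (CF)}] there is a common factor such that $p(u)=\hat p(\hu)$ for all $(u,\hu)\in\mc O$;
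\item[{\rm (H)}] there is $c\in\R$ such that $\mf h^c_u+\hh^c_{\hu}\neq\mf g_c$ for all $(u,\hu)\in\mc O$.
\end{description}
In particular, the rolling problem is completely controllable if and only if $M$ and $\hM$ have no common factor and $\mc H^c(M)\cdot\mc H^c(\hM)=G_c$ for every $c\in\R$.
\end{theorem}

The statement is also true for $n=2$, where every non-open orbit comes from an isometry \cite[Chapter 24]{AS}. When one holonomy group is proper, the criterion reduces to a single condition.

\begin{theorem}\label{th:hol}
Suppose that $\mc H^c(\hM)\neq G_c$ for some $c\in\R$. If $n=4$ and $c=0$, suppose also that $\Hol(\hM)$ is not $\SU(2)$. Then the rolling problem is completely controllable if and only if $\mc H^c(M)\cdot\mc H^c(\hM)=G_c$.
\end{theorem}

\begin{corollary}\label{co:wp}
Let $\hM$ be any manifold of type {\rm (WP1)} or {\rm (WP2)}. Then the rolling problem is completely controllable if and only if $M$ is not of type {\rm (WP1)} or {\rm (WP2)}.
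\end{corollary}

\begin{corollary}\label{co:sym}
Suppose that $\Hol(\hM)\neq\SO(n)$, and that $\Hol(\hM)$ is not $\SU(2)$ if $n=4$. Then the rolling problem is completely controllable if and only if $\Hol(M)\cdot\Hol(\hM)=\SO(n)$. This applies to every symmetric space $\hM$ of non-constant curvature.
\end{corollary}

\begin{corollary}\label{co:gen}
Suppose that the curvature operator of $\hM$ has simple spectrum at some point. Then the rolling problem is completely controllable if and only if there is no orientation preserving isometry $M\to\hM$.
\end{corollary}

\begin{remark}
Every operator which is diagonal in the standard basis of $\Lambda^2\R^n$ satisfies the Bianchi identity. So simple spectrum is an open and dense condition on curvature tensors, and Corollary~\ref{co:gen} applies to a generic metric on $\hM$. In the case $\Hol(\hM)=\SU(2)$, $n=4$, Theorem~\ref{th:main} still applies, but we do not prove that the criterion of Theorem~\ref{th:hol} does. Nor do we list all common factors, which would include classifying the $K$-structures with constant intrinsic torsion.
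\end{remark}

\subsection{Proof of the main result}

The set $\{p(u)=\hat p(\hu)\}$ is a nonempty $\mc G$-invariant submanifold of codimension $\dim Y$, and (H) says that $\mc N_c+W(q)\neq\mc L$ on $\mc O$. So each of (CF) and (H) forces $\mc O$ to be non-open. The converse is the conjunction of the next two propositions, and the last assertion of Theorem~\ref{th:main} then follows from Section~\ref{sec:not}. Note that for an admissible ideal $I$, the condition $I+W(q)\neq\mc L$ holds at every point of an orbit as soon as it holds at one.

\begin{proposition}\label{pr:finite}
If $\mc O$ is not open and {\rm (CF)} fails, then there is an admissible ideal $I$ such that $I+W(q)\neq\mc L$ for $q\in\mc O$.
\end{proposition}

\begin{proposition}\label{pr:rigid}
If $I+W(q)\neq\mc L$ for some admissible ideal $I$, then $\mc N_c+W(q)\neq\mc L$ for some $c\in\R$.
\end{proposition}

\subsection{Proof of Proposition \ref{pr:finite}}

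For $\xi\in\mc L$, let $s_\xi$ be the section of the normal bundle of $\mc O$ represented by the vector field $(\xi,0)$. It vanishes at $q$ if and only if $\xi\in W(q)$. For $\eta\in\mc L$, the field $(\eta,\eta)$ is tangent to $\mc O$, so its local flow acts on the normal bundle, and the Lie derivative of $s_\xi$ along it is $s_{[\eta,\xi]}$.

For a subspace $S\subset\mc L$, let $S^{(k)}$ be the set of $\xi$ such that $\ad\,\eta_1\cdots\ad\,\eta_j\,\xi\in S$ for all $0\le j\le k$ and all $\eta_i\in\mc L$. This operation is monotone in $S$, and $(S^{(k)})^{(l)}=S^{(k+l)}$. If $q=(u,\hu)$, then $W(q)^{(k)}$ contains every $\xi$ whose $k$-jet at $u$ vanishes, so it has finite codimension. Put $D=\dim\mf e$.

\begin{lemma}\label{le:jet}
If $q,q'\in\mc O$ have the same first component, or the same second component, then $W(q)^{(D)}\subset W(q')$.
\end{lemma}

\begin{proof}
By symmetry, we may suppose that $q$ and $q'$ lie in the fibre $C$ of $\mc O$ over $\hu$. Put $S_0=W(q)$ and $S_{j+1}=\{\xi\in S_0\mid[\mf a_{\hu},\xi]\subset S_j\}$. These spaces decrease, and they contain the subalgebra $\mf a_{\hu}$, which has codimension $D$. Hence $S:=S_D=S_{D+1}$. Thus $[\mf a_{\hu},S]\subset S$ and $W(q)^{(D)}\subset S\subset W(q)$.

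Choose $\xi_1,\dots,\xi_m$ spanning $S$ modulo $\mf a_{\hu}$. The sections $s_\xi$ with $\xi\in\mf a_{\hu}$ vanish on $C$. So, along an integral curve in $C$ of a field $\eta\in\mf a_{\hu}$, the sections $s_{\xi_1},\dots,s_{\xi_m}$ satisfy a homogeneous linear system of ordinary differential equations. Their common zero set in $C$ is therefore invariant under the local flows of $\mf a_{\hu}$, and it contains $q$. These fields span the tangent spaces of the connected manifold $C$, so the zero set is all of $C$. Hence $S\subset W(q')$.
\end{proof}

A \emph{chain} is a finite sequence of points, alternately in $F$ and in $\hF$, in which any two consecutive points are the components of an element of $\mc O$. For $z\in F\sqcup\hF$ put
\[
\mf c_z=\sum\mf a_{z'},
\]
the sum being over all $z'$ joined to $z$ by a chain. Then $g_*\mf c_z=\mf c_{gz}$ for $g\in\mc G$, and $\mf c_u=\mf c_{\hu}\supset W(u,\hu)$ for $(u,\hu)\in\mc O$. Fix $q=(u,\hu)\in\mc O$. There are two cases.

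\subsubsection{Case $\mf c_u\neq\mc L$}

The spaces $\sigma_z=\{\xi|_z\mid\xi\in\mf c_z\}=\mf c_z\cap\mf e$ form a $\mc G$-invariant field of tangent subspaces, so they depend smoothly on $z$. For $\xi\in\mc L$, let $f_\xi(z)$ be the orthogonal projection of $\xi|_z\in\mf e$ onto $\sigma_z^\perp$. It is the unique element of $(\mf c_z\cap\mf e)^\perp$ congruent to $\xi$ modulo $\mf c_z$, so it depends on $z$ only through $\mf c_z$. The components of $f_\xi$ are thus invariants of $\mc O$, and they are constant by Lemma~\ref{le:detect}.

It follows that $\mf c_z=\{\xi\mid f_\xi(z)=0\}$ is a subspace $I$ independent of $z$, and hence $\mc G$-invariant. Since $I=\{\xi\mid\xi|_u\in\sigma_u\}$, differentiation along flows gives $[\mf e,I]\subset I$. Conjugating by $\mc G$ gives $[\mc L,I]\subset I$. So $I$ is a proper admissible ideal containing $W(q)$, as required.

\subsubsection{Case $\mf c_u=\mc L$}

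As $\mf a_u$ has finite codimension, finitely many of the $\mf a_{z'}$ already span $\mc L$. Concatenating chains, we find a chain $u=z_0,z_1,\dots,z_m\in F$ with $\sum_j\mf a_{z_j}=\mc L$. The chains of this length starting at $u$ form a manifold, an iterated fibre product of copies of $\mc O$. For $\xi\in\mf a_{z_j}$, the tuple
\[
(0,\dots,0,\xi|_{z_{j+1}},\dots,\xi|_{z_m})
\]
is tangent to it at our chain. The endpoint map is therefore a submersion there, and the endpoints fill an open subset of $F$.

Let $U\subset\mc O$ be the preimage of this open set. Each $q'\in U$ is reached from $q$ in at most $m+1$ steps of the kind considered in Lemma~\ref{le:jet}. Hence
\[
I:=\bigcap_{q'\in U}W(q')\ \supset\ W(q)^{((m+1)D)} .
\]
So $I$ has finite codimension. It is therefore the intersection of finitely many $W(q')$, and it contains a finite intersection of spaces $\mf a_z$. It is an ideal, because the Lie derivatives of a section vanishing on the open set $U$ vanish on $U$. Finally, $I+W(q')=W(q')\neq\mc L$ for $q'\in U$, since $\mc O$ is not open. This proves Proposition~\ref{pr:finite}. \qed

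\subsection{Proof of Proposition \ref{pr:rigid}}

Let $\mf l=\mc L/I$, with $I$ admissible, and let $L$ be its group of inner automorphisms. We denote elements of $\mc L$ and their images by the same letters. Let $\mf h_u$ be the image of $\mf a_u$. By Lemma~\ref{le:adm}, the $\mf h_u$, $u\in F$, form one $L$-conjugacy class. Let $\mf n_c$ be the ideal of $\mf l$ generated by $\psi_c(\mf k)$.

\begin{lemma}\label{le:schur}
If, in some quotient of $\mf l$, the image of $\phi(\mf k)$ is contained in the image of $\mf k$, then $\psi_c(\mf k)$ vanishes in that quotient for some $c$.
\end{lemma}

\begin{proof}
If $\R^n$ has zero image, take $c=0$. Otherwise $\R^n$ injects, being irreducible, and $\mf k$ injects, since it acts faithfully on $\R^n$. Then $\phi$ defines an equivariant endomorphism of $\mf k$, and the Jacobi identity for three elements of $\R^n$ is the Bianchi identity for this endomorphism. An $\SO(n)$-invariant curvature tensor is a multiple of the identity.
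\end{proof}

\begin{lemma}\label{le:trace}
Let $d=\dim\mf h_u$ and let $w\in\Lambda^d\mf l$ span $\Lambda^d\mf h_u$. Then $\phi(\omega)\cdot w=(R_u\omega)\cdot w$ for all $\omega\in\mf k$.
\end{lemma}

\begin{proof}
Write $R=R_u$, $\mf h=\mf h_u$ and $\xi=\phi(\omega)-R\omega\in\mf h$. We must show that $\ad\,\xi$ has zero trace on $\mf h$. Its trace on the perfect algebra $\mf l$ is zero, so it is enough to consider $\mf l/\mf h$.

As a vector field on $F$, $\xi$ is vertical and vanishes at $u$. Its bracket with any vector field is thus vertical at $u$, and so $[\xi,\mf l]\subset\mf k+\mf h$. We may therefore compute the trace on $(\mf k+\mf h)/\mf h=\mf k/\mf k_0$, where $\mf k_0$ is the preimage of $\mf h$ in $\mf k$. By \eqref{eq:str}, on this space $\ad\,\xi$ is induced by
\[
T:\mf k\to\mf k,\qquad Ta=R[\omega,a]-[R\omega,a].
\]
The trace of $T$ on $\mf k$ is zero, since $R$ is symmetric and $\ad\,\omega$, $\ad\,R\omega$ are skew. Its trace on $\mf k_0$ is $\langle\omega,\sum_j[k_j,Rk_j]\rangle$, where $(k_j)$ is an orthonormal basis of $\mf k_0$.

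For $k\in\mf k_0$ we have $-[k,Rk]=[k,\phi(k)-Rk]\in\mf h$, so $[k,Rk]\in\mf k_0$. Since $\ad\,k$ preserves $\mf k_0$ and $\mf k_0^\perp$, this gives $[k,Rk]=[k,R_0k]$, where $R_0=\pr_{\mf k_0}R|_{\mf k_0}$. Finally $\sum_j[k_j,R_0k_j]=0$, because $R_0$ is symmetric.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{le:normal}
There is $c\in\R$ such that $[\mf n_c,\mf h_u]\subset\mf h_u$ for all $u\in F$.
\end{lemma}

\begin{proof}
Take $w$ as in Lemma~\ref{le:trace}, and let $E\subset\Lambda^d\mf l$ be the span of the orbit $Lw$. It suffices to show that $\psi_c(\mf k)$ acts trivially on $E$ for some $c$. Let $(a_i)$ be an orthonormal basis of $\mf k$, put $\phi_i=\phi(a_i)$, and let $\mf s\subset\mf{gl}(E)$ be the Lie algebra generated by the images of the $a_i$ and the $\phi_i$.

Give $E$ a $\mf k$-invariant inner product. Lemma~\ref{le:trace} applies at every $w'\in Lw$ and gives $\langle\phi_iw',w'\rangle=0$. The group generated by $\mf s$ therefore preserves the norm of each element of $Lw$. These elements span $E$, so the group is bounded and $\mf s$ is a compact Lie algebra. It is perfect by \eqref{eq:str}, so it is a sum of compact simple ideals $\mf s_j$. Fix an invariant inner product on $\mf s$, and consider
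\[
r=\sum_i a_i\wedge\phi_i\in\Lambda^2\mf s .
\]
We claim that $r=0$.

Let $\mf b\subset\mf s$ be the annihilator of a point $w'\in Lw$. By Lemma~\ref{le:trace}, $\phi_i\equiv Ra_i$ modulo $\mf b$ for a symmetric operator $R$, so $r$ maps to zero in $\Lambda^2(\mf s/\mf b)$. The same holds at every point of the orbit of $w'$ under the group generated by $\mf s$. Hence the submodule $J\subset\Lambda^2\mf s$ generated by $r$ is orthogonal to $\Lambda^2\mf m$, where $\mf m=\mf b^\perp$.

We choose $w'$ so that no $\mf s_j$ annihilates it; this excludes only a proper analytic subset of $L$. Write $x_j$ for the component of $x\in\mf s$ in $\mf s_j$. The projection of $\mf m$ to $\mf s_j$ is the orthogonal complement of the proper subalgebra $\mf b\cap\mf s_j$, so it has dimension at least two.

Since $[a_i,\phi_i]=0$, the module $J$ lies in the kernel of the bracket. This kernel is
\[
\bigoplus_jU_j\ \oplus\ \bigoplus_{j<l}\mf s_j\otimes\mf s_l ,
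\]
where $U_j$ is the kernel of $\Lambda^2\mf s_j\to\mf s_j$. By Wolf's theorem, the nonzero summands are irreducible. They are pairwise non-isomorphic, as they have different annihilators in $\mf s$. So if $r\neq0$, then $J$ contains one of them.

Suppose that $0\neq U_j\subset J$, and take $x,x'\in\mf m$ with $x_j\wedge x'_j\neq0$. This element is orthogonal to $U_j$, so it is an inner derivation of $\mf s_j$ of rank two. Then $\mf s_j$ has a two-dimensional adjoint orbit, on which it acts faithfully by Killing fields. This forces $\dim\mf s_j=3$ and $U_j=0$, a contradiction.

Suppose that $\mf s_j\otimes\mf s_l\subset J$. Then $x_j\otimes x'_l=x'_j\otimes x_l$ for all $x,x'\in\mf m$. This fails if we choose $x$ with $x_j\neq0$ and $x_l\neq0$, and then $x'$ with $x'_j$ independent of $x_j$. The claim is proved.

If $\R^n$ acts trivially on $E$, take $c=0$. Otherwise the $a_i$ are linearly independent in $\mf s$, and $r=0$ implies that each $\phi_i$ is a linear combination of them. We conclude by Lemma~\ref{le:schur}.
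\end{proof}

We can now prove Proposition~\ref{pr:rigid}. Choose $I$ maximal among the admissible ideals with $I+W(q)\neq\mc L$. Let $\mf h,\hh\subset\mf l$ be the images of $\mf a_u,\mf a_{\hu}$, where $q=(u,\hu)$. Then
\begin{equation}\label{eq:min}
\mf h+\hh\neq\mf l,\qquad \mf j+\mf h+\hh=\mf l\quad\text{for every nonzero ideal }\mf j\subset\mf l .
\end{equation}
In particular, $\mf h+\hh$ contains no nonzero ideal. By Lemma~\ref{le:adm}, it is enough to show that $\mf n_c=0$ for some $c$. Suppose, on the contrary, that all the $\mf n_c$ are nonzero.

If $\mf h=0$, then $\phi(\omega)=R_u\omega$ in $\mf l$, which contradicts Lemma~\ref{le:schur}. So $\mf h\neq0$, and likewise $\hh\neq0$. Lemma~\ref{le:normal}, applied to $M$ and to $\hM$, gives $c$ and $\hat c$ such that $\mf n_c$ normalizes all conjugates of $\mf h$ and $\mf n_{\hat c}$ normalizes all conjugates of $\hh$.

\subsubsection{Case $c=\hat c$}

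Put $\mf n=\mf n_c$ and $\mf p=(\mf n\cap\mf h)+(\mf n\cap\hh)$. We have $[\mf n,\mf h+\hh]\subset\mf p$, so $\mf p$ is normalized by $\mf n+\mf h+\hh=\mf l$. It is an ideal contained in $\mf h+\hh$, and hence it is zero. The centralizer of $\mf n$ is then an ideal containing $\mf h+\hh\neq0$, and by \eqref{eq:min} it equals $\mf l$. But $\psi_c(\mf k)=[\mf k,\psi_c(\mf k)]$, so $\mf n=0$, a contradiction.

\subsubsection{Case $c\neq\hat c$}

By symmetry we may suppose that $\hat c\neq0$. Then $\mf l/\mf n_{\hat c}$ is a quotient of $\mf g_{\hat c}$, so it is semisimple. Let $\pi:\mf l\to\mf s$ be the projection onto one of its simple factors. The ideal $\mf n_c+\mf n_{\hat c}$ contains $\mf k$, so it equals $\mf l$, and $\pi(\mf n_c)=\mf s$.

For $\gamma\in L$, the space $\mf p_\gamma=\mf n_c\cap\gamma\mf h$ is an ideal of $\mf n_c$. So $\pi(\mf p_\gamma)$ is zero for all $\gamma$, or equal to $\mf s$ for all $\gamma$. If two ideals of $\mf n_c$ map onto $\mf s$, so does their bracket, and hence their intersection. In the second alternative, $\bigcap_\gamma\mf p_\gamma$, which is a finite intersection, would thus be a nonzero ideal of $\mf l$ contained in $\mf h$. This is impossible, so $\pi(\mf p_1)=0$.

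As $[\mf n_c,\mf h]\subset\mf p_1$, we get $[\mf s,\pi(\mf h)]=0$, that is, $\pi(\mf h)=0$. This holds for every simple factor, so $\mf h\subset\mf n_{\hat c}$. Now \eqref{eq:min} gives $\mf l=\mf n_{\hat c}+\hh$, and $\hh$ is a nonzero ideal. This contradiction completes the proofs of Proposition~\ref{pr:rigid} and Theorem~\ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:hol}}

The condition is necessary by Theorem~\ref{th:main}. Assume that it holds, and put
\[
\mf i=\mf k\cap\bigcap_{\hu\in\hF}\hh^c_{\hu}.
\]
This is the intersection of $\mf k$ with a proper ideal of $\mf g_c$. If $\mf i\neq0$, that ideal contains $[\mf i,\R^n]=\R^n$, and hence $c\,\mf k$. So $\mf i\neq\mf k$, and $\mf i=0$ unless $n=4$, $c=0$ and $\mf i$ is one of the ideals $\Lambda^2_\pm$ of $\mf{so}(4)$. The orthogonal complements in $\mf k$ of the spaces $\mf k\cap\hh^c_{\hu}$ span $\mf i^\perp$.

We first show that $\mc H^{c'}(\hM)=G_{c'}$ for all $c'\neq c$. Suppose not, and define $\mf i'$ in the same way for $c'$. The admissible ideal $\mc N_c+\mc N_{c'}$ contains $\mf k$, so it equals $\mc L$, and $\mc G$ is transitive on $G_c\times G_{c'}$. Thus $(\hh^c_{\hu},\hh^{c'}_{\hu})$ runs through all pairs of conjugates. If $\omega\perp\mf k\cap\hh^c_{\hu}$, then \eqref{eq:Rc} gives
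\[
(c-c')\omega=(\hR_{\hu}-c')\omega\in\hh^{c'}_{\hu}.
\]
Hence $\mf i^\perp\subset\mf i'$. As $\mf i$ and $\mf i'$ are proper, both are nonzero. Then $c=c'=0$, a contradiction.

It remains to exclude a common factor $Y$. If $p(u)=\hat p(\hu)=y$, the elements of $\mc L$ vanishing at $y$ include $\mf a_u+\mf a_{\hu}$, and $\mf a_u+\mf a_{\hu}+\mc N_c=\mc L$ by assumption. So all orbits in $Y\times G_c$ are open, and $\mc G$ is transitive on $Y\times G_c$. Therefore $\hh^c_{\hu}$ runs through its whole conjugacy class as $\hu$ varies in a single fibre of $\hat p$. Since $\psi_c(\omega)^Y|_y=((\hR_{\hu}-c)\omega)^Y|_y$, it follows from \eqref{eq:Rc} that
\[
\psi_c(\omega)^Y=0\quad\text{for all }\omega\in\mf i^\perp .
\]
On the other hand, $\psi_c(\omega)^Y$ cannot vanish for all $\omega\in\mf k$. If it did, the fields $(v^Y,v)$ would span an involutive distribution of rank $\dim G_c$ on $Y\times G_c$, contradicting transitivity. This finishes the proof when $\mf i=0$.

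Suppose now that $n=4$, $c=0$ and, say, $\mf i=\Lambda^2_-$. By hypothesis $\Hol(\hM)$ is then $\mathrm U(2)$. We know that $\phi^Y$ vanishes on $\Lambda^2_+$ but not identically. Let $J_{\hu}\in\Lambda^2_+$ be the K\"ahler form, and let $\rho_{\hu}=\hR_{\hu}J_{\hu}\in\R J_{\hu}\oplus\Lambda^2_-$ be the Ricci form, which is not identically zero. By Lemma~\ref{le:iso}(i), $\rho_{\hu}\in\mf k_{\hat p(\hu)}$. Choose $y\in Y_0$ such that $\rho$ is not identically zero on $\hat p^{-1}(y)$. Then $\mf k_y\neq0$, and $-\mathrm{id}\notin K_y$ by Lemma~\ref{le:iso}(ii). So the identity component of $K_y$ is either a circle whose generator has a nonzero component $\kappa\in\Lambda^2_+$, or a standard $\SO(3)$.

In the first case, $J_{\hu}$ is proportional to $\kappa$ on the open subset of $\hat p^{-1}(y)$ where $\rho\neq0$. This is impossible: the map $\hu\mapsto(\hat p(\hu),J_{\hu})\in Y\times S^2$ is equivariant and $\mc G$ is transitive on $Y\times S^2$, so this map is a submersion.

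In the second case, $\mf k=\mf k_y\oplus *\mf k_y$, where $*$ is the Hodge operator. By equivariance, $\pr_{\mf k_y^\perp}\hR_{\hu}$ has the form $a+*a'\mapsto *(\beta a+\alpha a')$ for $a,a'\in\mf k_y$. The Bianchi identity $\tr(*\hR_{\hu})=0$ gives $\beta=0$, and the vanishing on $\Lambda^2_+$ gives $\alpha=0$. This argument applies at all points of $Y_0$, so $\phi^Y=0$, a contradiction. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{co:wp}]
By \cite{CGK}, $\mc H^{-1}(M)\neq G_{-1}$ exactly when $M$ is of type (WP1) or (WP2). In view of Theorem~\ref{th:hol}, we only have to show that the product of the two groups is not $G_{-1}$ when both manifolds are of these types. This is clear if one of them is $\HH^n$, whose group is trivial.

Otherwise, as shown in \cite{CGK}, each group preserves a null line of $\R^{n,1}$ in the case (WP1), or a Lorentzian subspace of dimension $n-k+1\ge2$ in the case (WP2). So the two groups preserve nonempty proper closed subsets $\Sigma,\hat\Sigma$ of the sphere at infinity. Whether $\gamma\hat\Sigma$ meets $\Sigma$ depends only on the double coset of $\gamma\in G_{-1}$. Both possibilities occur, since M\"obius maps can move $\hat\Sigma$ into any open ball. Hence there are at least two double cosets.
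\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sym}]
We apply Theorem~\ref{th:hol} with $c=0$. Taking linear parts shows that the condition is necessary. Assume that it holds. If both groups were reducible, they would commute with nontrivial orthogonal projections $P$ and $\hat P$, and $k\mapsto\tr(Pk\hat Pk^{-1})$ would be a non-constant function on $\SO(n)$ that is constant on double cosets. So one of the groups is irreducible. The affine holonomy group of a complete irreducible manifold contains all translations \cite[Chapter IV, Corollary 7.4]{KN}, and therefore $\mc H^0(M)\cdot\mc H^0(\hM)=G_0$.

Finally, a symmetric space with holonomy $\SO(n)$ has constant curvature, and a Ricci-flat symmetric space is flat. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:gen}]
An orientation preserving isometry gives a common factor. Conversely, suppose that the problem is not controllable, and let $\Omega\subset\hF$ be the open set where $\hR$ has simple spectrum. For $\hu\in\Omega$, \eqref{eq:Rc} shows that $\mf k\cap\hh^c_{\hu}$ has codimension at most one in $\mf k$, so $\mf k\subset\hh^c_{\hu}$. Differentiating along the flows of $\R^n$ gives $\hh^c_{\hu}=\mf g_c$. Hence (H) never holds, and there is a common factor $Y$.

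Pick $\hu\in\Omega$ with $y=\hat p(\hu)\in Y_0$, and put $\mf s=\mf k_y$, $R=\hR_{\hu}$. If $\mf s=0$, then by Lemma~\ref{le:iso}(i) and density, the two curvature operators agree on the whole $\mc G$-invariant set $\{p=\hat p\}$. The Cartan--Ambrose--Hicks theorem \cite{CE} then gives the required isometry. We suppose that $\mf s\neq0$ and derive a contradiction.

The group $K_y$ contains no nontrivial normal subgroup of $\SO(n)$. Otherwise, by Lemma~\ref{le:iso}, $R$ would take its values in $\mf s$, and $\mf s\neq\mf k$ because $\dim Y>0$; so the kernel of $R$ would have dimension at least two. In particular, $\mf s$ is not an ideal of $\mf k$, and $-\mathrm{id}\notin K_y$.

By Lemma~\ref{le:iso}(i) and the symmetry of $R$, the restriction $R|_{\mf s^\perp}$ is $\mf s$-equivariant. So $\mf s$ acts trivially on every subspace of $\mf s^\perp$ that is invariant under both $\mf s$ and $R$, because the eigenspaces of $R$ are lines. This applies to each isotypic component of $\mf k$ whose type does not occur in $\mf s$. Thus every nontrivial irreducible summand of $\mf k$ is isomorphic to a simple ideal of $\mf s$. It follows that $\mf s$ is semisimple and, as it is not an ideal, that one of its simple ideals $\mf s_1$ occurs in $\mf k$ with multiplicity $k\geq2$.

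Let $\vartheta$ be the highest root of $\mf s_1$ and $h$ its coroot. The largest eigenvalue of $h$ on $\Lambda^2\mathbb C^n$ is $2$. Its eigenspace has dimension $k$ and consists of vectors of weight $\vartheta$. The spectrum of $h$ on $\mathbb C^n$ is integral and symmetric, so its two largest eigenvalues are $(2,0)$ or $(1,1)$.

In the first case, all weights in $\ker h\subset\mathbb C^n$ are equal, and hence zero by symmetry. Then $\mf s=\mf{so}(3)$, acting in the standard way on $\R^3\oplus\R^{n-3}$, and $n=k+2\ge4$. For $x_i\in\R^3$ and $z\in\R^{n-3}$, the expression $\langle R(x_3\wedge z),x_1\wedge x_2\rangle$ is a multiple of $\det(x_1,x_2,x_3)$ by equivariance, so it vanishes by the Bianchi identity. Thus $R$ preserves $\R^3\wedge\R^{n-3}\subset\mf s^\perp$, on which $\mf s$ acts nontrivially. This is a contradiction.

In the second case, let $d$ be the multiplicity of the eigenvalue $1$. Then $k=\binom d2$, so $d\ge3$, and the whole eigenspace has weight $\vartheta/2$. Since $\exp(\pi ih)\in K_y$ is not $-\mathrm{id}$, there is a weight $\mu$ of $\mathbb C^n$ with $\mu(h)=0$. Then $\alpha=\vartheta/2-\mu$ is a weight of $\Lambda^2\mathbb C^n$ with $\alpha(h)=1$. So it is a root of $\mf s_1$, has multiplicity $k$, and satisfies $\langle\vartheta,\alpha\rangle>0$. By the representation theory of $\mf{sl}_2$, the weight $\mu=\vartheta/2-\alpha$ has multiplicity at least $d$ in $\mathbb C^n$, and so does $-\mu$. The multiplicity of $\alpha$ is then at least $d^2>k$. This contradiction ends the proof.
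\end{proof}

\end{document}
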